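\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Maps}{\mathscr A}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\def\GP{\mathcal{GP}}
\def\H{\mathcal H}
\def\M{\mathcal M}

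\begin{document}

\title[Every proper metric space is a Gleason part]{Every proper metric space is a Gleason part for the bounded holomorphic functions on the ball of $\mathbf{c_0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hoffman, each Gleason part for $\H^\infty(\D)$ is a point or an analytic disc. We show that the situation is as different as possible on the ball of $c_0$ and on the polydisc $\D^d$, $d\ge6$. Every metric space with compact closed balls is isometric to a Gleason part for $\H^\infty(B_{c_0})$, and for $\H^\infty(\D^d)$, that contains no analytic disc. In particular, these algebras have parts with exactly two points.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\H^\infty(B_X)$ for the algebra of bounded holomorphic functions on the open unit ball of a complex Banach space $X$, and $\M(\H^\infty(B_X))$ for its spectrum. The pseudo-hyperbolic distance $\rho$ splits the spectrum into Gleason parts, and each part is a metric space under the hyperbolic distance $\tanh^{-1}\rho$. Parts were introduced in the hope that they would carry the analytic structure of the spectrum. For $X=\C$ this hope is fulfilled: Hoffman \cite{Ho} proved that every part for $\H^\infty(\D)$ is a single point or an analytic disc (see \cite{Ta} for a recent approach). For general uniform algebras it fails, since Garnett \cite{Ga1} realized every $\sigma$-compact completely regular space as a part of some algebra; see also \cite{IP}. Those algebras, however, are built for the purpose, one for each space. Our question is on which side the classical algebras in several or infinitely many variables fall.

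The known results go in the direction of analytic structure. Large analytic balls were found in the fibers of $\M(\H^\infty(B_{c_0}))$ in \cite{CGJ} and \cite{AFGM}. Aron, Dimant, Lassalle and Maestre \cite{ADLM} determined all the parts for the algebra of uniformly continuous holomorphic functions on $B_{c_0}$, and every nontrivial one contains a disc. For $\H^\infty(B_{c_0})$ they located singleton parts, and found $2^{\mathfrak c}$ discs in different parts inside each fiber over $B_{\ell_\infty}$. This line of work continues in \cite{DS,DLM,CDR}. We know of no earlier example, for any $X$, of a nontrivial part for $\H^\infty(B_X)$ without an analytic disc.

We prove that such parts exist, and that they can have any prescribed shape. Recall that a metric space is \emph{proper} if its closed balls are compact.

\begin{theorem*}
Let $X=\ell_\infty^6\oplus_\infty Y$, where $Y$ is any complex Banach space. For instance, $X$ may be $c_0$, $\ell_\infty$, or $\ell_\infty^d$ with $d\ge6$. For every nonempty proper metric space $(S,d_S)$ there is a bijection $s\mapsto\varphi_s$ from $S$ onto a Gleason part of $\M(\H^\infty(B_X))$ such that:
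\begin{enumerate}[\upshape (a)]
\item $\rho(\varphi_s,\varphi_{s'})=\tanh d_S(s,s')$ for all $s,s'\in S$.
\item The functions $s\mapsto\varphi_s(f)$, $f\in\H^\infty(B_X)$, are exactly the bounded Lipschitz functions on $S$.
\end{enumerate}
The bijection is a homeomorphism for the weak-star topology, and every analytic map from $\D$ into this part is constant.
\end{theorem*}

Section 1 collects the tools that we use to control a whole part. Section 2 contains the main analytic result, a Ramsey property of holomorphic maps. Roughly, every map $H$ on a polydisc can be reproduced so many times inside another map that each bounded holomorphic function is almost a function of $H$ on one of the copies. In Section 3 we encode finite metric spaces in branched curves, following Cole's idea of extracting roots and averaging over them (\cite{Co}; see also \cite{Gam}). Section 4 transfers these models to the polydisc and proves the Main Theorem. No additional set-theoretic axiom is needed.

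Standard facts on uniform algebras and on $\H^\infty(\D)$ can be found in \cite{Be,St,Ga2}.

\section{Background and general results}

We start by fixing notation for parts and for the algebras that we use.

(i) For homomorphisms $\varphi,\xi$ of a uniform algebra, set
$$\rho(\varphi,\xi)=\sup\{|\xi(u)|\ :\ \|u\|\le1,\ \varphi(u)=0\},$$
and let $\GP(\varphi)=\{\xi:\rho(\varphi,\xi)<1\}$. Equivalently, $\xi\in\GP(\varphi)$ if $\|\varphi-\xi\|<2$. More precisely \cite[Theorem 2.8]{Be},
\begin{equation}\label{metrics}
\rho(\varphi,\xi)=\tanh\beta\quad\Longleftrightarrow\quad\|\varphi-\xi\|=2\tanh(\beta/2).
\end{equation}
If $\xi\in\GP(\varphi)$, the Schwarz--Pick inequality gives
\begin{equation}\label{harnack}
\limsup_m\|u_m\|\le1,\quad\varphi(u_m)\to1\quad\Longrightarrow\quad\xi(u_m)\to1.
\end{equation}

(ii) We write $|\cdot|$ for the maximum norm of $\C^d$. Automorphisms of $\D^d$, and biholomorphisms between products of plane domains, always act coordinatewise. Let $X=\ell_\infty^d\oplus_\infty Y$ and $\H=\H^\infty(\D^d\times B_Y)$. We regard $\H^\infty(\D^d)$ and $\H^\infty(B_Y)$ as subalgebras of $\H$.

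Fix a strong boundary point $\omega$ of $\H^\infty(B_Y)$ \cite[Theorem 7.21]{St}. For each neighborhood of $\omega$ there is $h$ with $\|h\|=\omega(h)=1$ and $|h|<1$ off that neighborhood. Taking powers, we can make $\|hF\|$ as small as we wish, uniformly for $F$ in a given norm compact subset of $\ker\omega$. For $f\in\H$ put $f_\omega(z)=\omega(f(z,\cdot))$. The map $f\mapsto f_\omega$ is a homomorphism of $\H$ onto $\H^\infty(\D^d)$.

\medskip
Our parts will be limits of points taken from a sequence of widely separated regions. Choose distinct points $p_t\in\T\setminus\{1\}$, $t\in\N$, tending to $1$. Choose pairwise disjoint neighborhoods $N_t$ of $p_t$ in $\overline\D$ with diameters tending to $0$. Take $e_t$ in the disc algebra with
$$\|e_t\|=e_t(p_t)=1,\qquad e_t(1)=0,\qquad|e_t|\le2^{-t}\ \text{ off }N_t.$$
A high power of $(1+b)/2$ will do, where $b$ is an automorphism with $b(p_t)=1$ and $b(1)=-1$. We view $e_t$ as a function of $z_1$ and set
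$$D_t=\{z\in\D^d\ :\ z_1\in N_t,\ |e_t(z_1)-1|<1/t\}.$$
Any finite subset of $\D^d$ can be moved into $D_t$ by an automorphism.

For $F=(F_t)\in\ell_\infty(\H)$ let $E_mF=\sum_{t>m}e_tF_t$. Then
\begin{equation}\label{gluing}
\|E_mF\|\le(1+2^{-m})\|F\|,\qquad\lim_{t\to\infty}\ \sup_{D_t\times B_Y}|E_mF-F_t|=0.
\end{equation}
The second assertion follows by dominated convergence, since each $e_t$ vanishes at $1$.

In the next three results, $\U$ is an ultrafilter on a set of indices $\iota$. We are given integers $t(\iota)$ tending to infinity along $\U$, points $z_\iota\in D_{t(\iota)}$, and a function $j\colon\N\to\N$ with $\lim_\U j(t(\iota))=\infty$. We put
$$\varphi(f)=\lim_\U f_\omega(z_\iota)$$
and fix $\xi\in\GP(\varphi)$.

\begin{lemma}\label{lift}
The formula $\tilde\xi(F)=\xi(E_0F)$ defines a homomorphism on $\ell_\infty(\H)$ with the following properties.
\begin{enumerate}[\upshape (a)]
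\item $\tilde\xi(f,f,\dots)=\xi(f)$, and $\tilde\varphi(F)=\lim_\U(F_{t(\iota)})_\omega(z_\iota)$.
\item $|\tilde\xi(F)|\le\lim_\U\|F_{t(\iota)}\|$.
\item Let $u=(u_t)$ satisfy $\|u_t\|\le1+1/j(t)$. If $\tilde\varphi(u)=1$, then $\tilde\xi(u)=1$. If $\tilde\varphi(u)=0$, then $\tilde\xi\big((u_t^{j(t)})_t\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\tilde\varphi$ comes from \eqref{gluing}. Since $\varphi(z_1)=1$, \eqref{harnack} gives $\xi(z_1)=1$, and so $\xi(e_t)=e_t(1)=0$. Hence $\tilde\xi(F)=\xi(E_mF)$ for every $m$. Applying \eqref{harnack} to the functions $E_m1$, we get $\tilde\xi(1)=1$, and (a) follows. The diagonal terms cancel in
$$E_mF\cdot E_mG-E_m1\cdot E_m(FG),$$
so its norm is at most $6\cdot2^{-m}\|F\|\|G\|$. Thus $\tilde\xi$ is multiplicative.

By \eqref{gluing}, $\|\tilde\xi-\tilde\varphi\|\le\|\xi-\varphi\|$, so $\tilde\xi\in\GP(\tilde\varphi)$. By \eqref{harnack}, $\tilde\xi$ and $\tilde\varphi$ agree on the indicator sequence of each subset of $\N$. This proves (b).

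For (c), put $v_t=u_t/(1+1/j(t))$. Then $\|v\|\le1$, and by (b) neither homomorphism distinguishes $v$ from $u$. The first claim is now \eqref{harnack}. For the second, fix $k$. When $j(t)\ge k$, the function $u_t^{j(t)}$ is $v_t^k$ times a function of norm at most $3$. So the value in question has modulus at most $3\rho(\tilde\varphi,\tilde\xi)^k$, and we let $k\to\infty$.
\end{proof}

The next lemma shows that local estimates are enough to control the whole part of $\varphi$.

\begin{lemma}\label{local}
Let $\Lambda_t$ be automorphisms of $\D^d$ and $M_t$ positive integers such that $\lim_\U|\Lambda_{t(\iota)}^{-1}z_\iota|^{M_{t(\iota)}}=0$. Suppose that $F\in\ell_\infty(\H)$ satisfies
$$|F_t(\Lambda_tz,y)|\le4^{-dj(t)M_t}/j(t)\qquad(|z|\le1/2,\ y\in B_Y).$$
Then $\tilde\xi(F)=0$.
\end{lemma}

\begin{proof}
Fix $t$, and put $N=j(t)M_t$ and $G(z,y)=F_t(\Lambda_tz,y)$. Let $V_i$ be the de la Vall\'ee-Poussin mean in the variable $z_i$ that preserves the powers up to $N$ and removes those from $2N$ on. It is a convolution with a kernel of norm at most $3$. Write
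$$G=V_1\cdots V_dG+\sum_{i=1}^d(I-V_i)V_1\cdots V_{i-1}G.$$
The first term is a polynomial of degree less than $2N$ in each $z_i$. Hence its norm is at most $4^{dN}3^d\sup_{|z|\le1/2}|G|\le3^d/j(t)$. The $i$-th term of the sum is $z_i^N$ times a function of norm at most $4\cdot3^d\|F\|$.

Consequently $F_t=F^0_t+\sum_iu_{i,t}^{j(t)}F^i_t$, where $u_{i,t}(z)=(\Lambda_t^{-1}z)_i^{M_t}$, the sequences $F^i$ are bounded, and $\|F^0_t\|\le3^d/j(t)$. Now apply (b) and (c) of Lemma~\ref{lift}.
\end{proof}

\begin{corollary}\label{freeze}
If each $t$ equals $t(\iota)$ for only finitely many $\iota$, then $\xi(f)=\xi(f_\omega)$ for all $f\in\H$.
\end{corollary}

\begin{proof}
Choose $M_t$ so that $|z_\iota|^{M_t}\le1/t$ whenever $t(\iota)=t$, and let $F=f-f_\omega$. The set $\{F(z,\cdot):|z|\le1/2\}$ is compact in $\ker\omega$. So there are $h_t\in\H^\infty(B_Y)$ with $\|h_t\|=\omega(h_t)=1$ such that $(h_tF)_t$ satisfies the hypothesis of Lemma~\ref{local}, with $\Lambda_t$ the identity. By Lemma~\ref{lift}, $\tilde\xi((h_t))=1$. Hence $\xi(F)=\tilde\xi((h_tF))=0$.
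\end{proof}

Later, each function will select one place in each $D_t$ where it is under control. The following lemma makes these continuum many selections compatible. Its proof uses Kunen's method of independent families \cite{Ku}.

\begin{lemma}\label{trees}
Split $\N$ into infinite sets $I_j$, $j\ge1$. Let $T_j$ be a finite rooted tree whose leaves all have height $j$, and let $\B$ be a set of cardinality at most $\mathfrak c$. Suppose that for each $f\in\B$ and $t\in I_j$ some nodes of $T_j$ are called \emph{$(f,t)$-good}, and that every node other than a leaf has an $(f,t)$-good child.

Then one can choose $(f,t)$-good nodes $\nu_f(t)$ with the following property. For all $f_1,\dots,f_k\in\B$ and $j\ge k$, there is $t\in I_j$ such that $\nu_{f_1}(t),\dots,\nu_{f_k}(t)$ lie on one branch.
\end{lemma}

\begin{proof}
Let $\sigma_{f,t}$ assign an $(f,t)$-good child to each node that is not a leaf. For fixed $f$ and $j$, the map $t\mapsto\sigma_{f,t}$ takes finitely many values on $I_j$.

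Fix $j$. By the Hewitt--Marczewski--Pondiczery theorem, the product $T_j^{\mathfrak c}$ has a dense family $(y_t)_{t\in I_j}$. A \emph{condition} is a map $c$ from a finite subset of $\mathfrak c$ to $T_j$, and $[c]$ is the nonempty set of those $t\in I_j$ for which $y_t$ extends $c$. By Zorn's lemma, there is an ideal $\mathcal J$ of subsets of $I_j$ that is maximal among those containing no set $[c]$. Say that $c$ \emph{decides} $f$ if $t\mapsto\sigma_{f,t}$ is constant on $[c]$ outside a set in $\mathcal J$.

Every condition $c$ has an extension that decides $f$. Indeed, some level set $B$ of $t\mapsto\sigma_{f,t}$ satisfies $B\cap[c]\notin\mathcal J$. By maximality, $[c']\setminus(B\cap[c])\in\mathcal J$ for some $c'$. Since $[c']\notin\mathcal J$, the conditions $c$ and $c'$ are compatible, and $c\cup c'$ decides $f$.

Take a maximal family $\mathcal C_{f,j}$ of pairwise incompatible conditions that decide $f$. It is countable because $I_j$ is, and every condition is compatible with one of its members. Let $P_f\subset\mathfrak c$ be the union, over all $j$, of the domains of the members of $\mathcal C_{f,j}$. This is a countable set. Well-order $\B$ in type at most $\mathfrak c$ and choose recursively
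$$\alpha(f)\in\mathfrak c\setminus\bigcup_{f'<f}\big(P_{f'}\cup\{\alpha(f')\}\big).$$
Put $\nu_f(t)=\sigma_{f,t}\big(y_t(\alpha(f))\big)$. If $y_t(\alpha(f))$ is a leaf, take any good node instead.

Let $f_1<\dots<f_k$ and $j\ge k$. Start with the empty condition and the root $\nu_0$. At step $i$, the coordinate $\alpha(f_i)$ is not yet in the domain of the condition, and we give it the value $\nu_{i-1}$. We then adjoin a compatible member of $\mathcal C_{f_i,j}$. This decides a value $\sigma$ of $\sigma_{f_i,t}$, and we put $\nu_i=\sigma(\nu_{i-1})$. If $c$ is the final condition, then $\nu_{f_i}(t)=\nu_i$ for all $i$ and all $t\in[c]$ outside a set in $\mathcal J$. Such $t$ exist because $[c]\notin\mathcal J$.
\end{proof}

\section{A Ramsey property for holomorphic maps on the polydisc}

In this section $W\subset\C^n$ is a bounded contractible open set and $d=n+2$. We write points of $\C^d$ either as $(z_1,z_2,y)$ with $y\in\C^n$, or as $(\zeta,z')$ with $z'\in\C^{d-1}$. Let $\Maps(W)$ be the set of continuous maps $\overline\D{}^d\to W$ that are holomorphic on $\D^d$, with the uniform metric. Let $\B$ be the closed unit ball of $\H^\infty(\D^d)$, and put $\|F\|_r=\sup_{|z|\le r}|F(z)|$. Our goal is the following.

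\begin{theorem}\label{ramsey}
Let $V\Subset W$ be open, and let $H\in\Maps(W)$ take its values in $V$. Given $r<1$ and $\varepsilon>0$, there are $H'\in\Maps(W)$ and a finite set $\mathcal L$ of automorphisms of $\D^d$ such that:
\begin{enumerate}[\upshape (a)]
\item $\|H'\circ L-H\|_r<\varepsilon$ for every $L\in\mathcal L$.
\item For every $f\in\B$ there are $L\in\mathcal L$ and $g\in\H^\infty(V)$ with $\|g\|\le1$ and $\|f\circ L-g\circ H\|_r<\varepsilon$.
\end{enumerate}
\end{theorem}

A point is \emph{regular} for a map into $\C^n$ if the differential there is onto. We will often use the following consequence of the Cauchy estimates and the contraction principle.
\begin{enumerate}
\item[(Z)] Let $F$ be a continuous $\C^n$-valued map on $\{\lambda\in\C^n:|\lambda|\le\delta\}$, holomorphic inside, with $|F(\lambda)-\lambda|\le\delta/10$. Then $F$ has exactly one zero with $|\lambda|\le\delta/2$. This zero is regular. It depends continuously, or holomorphically, on parameters whenever $F$ does.
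\end{enumerate}
In particular, a value taken at a regular point is taken at a nearby regular point by every nearby map.

We also need a way to insert homotopies into a holomorphic map. Let $K=K_1\times\dots\times K_d$, where $K_j$ is $\overline\D$ together with finitely many segments $[a,2a]$, $a\in\T$, which we call \emph{whiskers}. Let $\pr\colon K\to\overline\D{}^d$ be the coordinatewise radial retraction. For a whisker $\mu$ of $K_j$, put $t_\mu(z)=|z_j|-1$ if $z_j\in\mu$, and $t_\mu(z)=0$ otherwise. If there are $N$ whiskers in all, this defines $t\colon K\to[0,1]^N$.

\begin{lemma}\label{whiskers}
Let $t\mapsto G_t$ be a continuous map $[0,1]^N\to\Maps(W)$. Then $\widehat G(z)=G_{t(z)}(\pr z)$ is a uniform limit on $K$ of polynomial maps $P$.

Fix such a $P$ close to $\widehat G$. For small $\delta>0$, the $\delta$-neighborhood $\Omega_j$ of $K_j$ is a Jordan domain, and $P$ maps the closure of $\Omega=\prod_j\Omega_j$ into $W$. There are biholomorphisms $\phi\colon\D^d\to\Omega$ that tend to the identity locally uniformly as $\delta\to0$. In particular, the maps $P\circ\phi\in\Maps(W)$ approximate $G_0$ locally uniformly.
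\end{lemma}

\begin{proof}
The map $(t,z)\mapsto G_t(z)$ is a uniform limit of polynomials on $[0,1]^N\times\overline\D{}^d$. By Mergelyan's theorem, $t_\mu$ and the coordinates of $\pr$ are uniform limits of polynomials on $K$. This proves the first assertion. For $\phi$ take the Riemann maps normalized at $0$. They extend continuously to $\overline\D$, and they tend to the identity by Carath\'eodory's kernel theorem.
\end{proof}

\begin{lemma}\label{cover}
Let $E\subset W$ be compact. Every $H\in\Maps(W)$ is a locally uniform limit of maps in $\Maps(W)$ that take each value in $E$ at a regular point of $\D^d$.
\end{lemma}

\begin{proof}
Let $0<c<\operatorname{dist}(E,\partial W)$, and let $\{v_i\}$ be a finite $c/20$-net in $E$. The space $\Maps(W)$ is path connected, so some path starting at $H$ passes through all the maps $z\mapsto v_i+cy$. Apply Lemma~\ref{whiskers} to this path, with one whisker in $K_1$ and with $|P-\widehat G|\le c/20$. Then use (Z) in the variable $y$.
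\end{proof}

The heart of the matter is the following weaker form of Theorem~\ref{ramsey}.

\begin{proposition}\label{collapse}
Let $H\in\Maps(W)$, let $E\subset\D^d$ be a finite set of regular points of $H$, and let $r<1$ and $\varepsilon>0$. There are $H'$ and $\mathcal L$ satisfying Theorem~\ref{ramsey}{\upshape(a)} such that, for every $f\in\B$, some $L\in\mathcal L$ satisfies
$$|f(Lx)-f(Lx')|<\varepsilon\quad\text{whenever }x,x'\in E\text{ and }H(x)=H(x').$$
\end{proposition}

We first treat the case in which $E=\{x_1,\dots,x_p\}$ and $H(x_i)=w$ for all $i$. These data, together with $r$ and $\varepsilon$, are fixed in the next two lemmas.

Let $\mathbb H$ be the upper half-plane and $\Pi=\mathbb H\times\D^{d-1}$. Let $\Psi\colon\Pi\to W$ be holomorphic. A holomorphic function $f\colon\Pi\to\overline\D$ is \emph{bad for $\Psi$} if no biholomorphism $L\colon\D^d\to\Pi$ satisfies
\begin{equation}\label{notbad}
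\|\Psi\circ L-H\|_r<\varepsilon\quad\text{and}\quad|f(Lx_i)-f(Lx_k)|<\varepsilon\ \text{ for all }i,k.
\end{equation}
The set of bad pairs $(\Psi,f)$ is invariant under automorphisms of $\Pi$, and it is closed under locally uniform convergence. Put
$$\Maps_w=\{\Phi\in\Maps(W):\Phi(0,\cdot)\equiv w\},\qquad\Phi^\sharp(u,z')=\Phi(e^{\ii u},z').$$
We look for $\Phi\in\Maps_w$ such that no function is bad for $\Phi^\sharp$. The first lemma joins the points $x_i$ within one level surface, and finds curves in that surface that can be led out to the distinguished boundary.

\begin{lemma}\label{connect}
There are $G\in\Maps_w$ and holomorphic maps $\gamma_i\colon\D\to\D^{d-1}$, $i\in\N$, with the following properties.
\begin{enumerate}[\upshape (a)]
\item No bad function for $G^\sharp$ is constant on each of the curves $u\mapsto(u,\gamma_i(e^{\ii u}))$.
\item For every $N$ there are $G_N\in\Maps_w$ and maps $\Gamma_{N,1},\dots,\Gamma_{N,N}$ from $\overline\D$ to $\overline\D{}^{d-1}$, whose coordinates are finite Blaschke products vanishing at $0$, such that
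$$G_N(\zeta,\Gamma_{N,i}(\zeta))\equiv w,\qquad\Gamma_{N,i}(\theta)\ne\Gamma_{N,k}(\theta)\quad(\theta\in\T,\ i\ne k).$$
Moreover, $G_N\to G$ and $\Gamma_{N,i}\to\gamma_i$ locally uniformly as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities \eqref{notbad} are strict and $\B$ is equicontinuous on compact sets. So we may make arbitrarily small changes to $H$ and to the points $x_i$ along the way.

\smallskip
\emph{Step 1: reaching the boundary.} By Sard's theorem, after adding a small constant to $H$ we may assume that $H^{-1}(w)\cap\D^d$ consists of regular points. It is then a closed complex surface, and none of its components is compact. Using Sard's theorem again, choose radii $r_j<1$ close to $1$ such that, on this surface, $r_j^2$ is a regular value of $|z_j|^2$ and $(r_j^2,r_k^2)$ is a regular value of $(|z_j|^2,|z_k|^2)$ for $j\ne k$.

The sets $\{|z_j|=r_j,\ |z_k|=r_k\}$ have real codimension two in the surface. So there is a path in the surface that starts at $x_i$, avoids these sets, and leaves the polydisc with radii $r_j$. Stop it at its first boundary point $p_i$, and rescale that polydisc to be $\D^d$.

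Now $H$ is holomorphic near $\overline\D{}^d$. Exactly one coordinate of $p_i$ has modulus one; call its index $j_i$ and its value $a_i$. The differential $dH(p_i)$ maps the hyperplane $\{z_{j_i}=0\}$ onto $\C^n$. Sliding $p_i$ slightly within the surface and the face $|z_{j_i}|=1$, we make the $a_i$ distinct and different from $-1$.

\smallskip
\emph{Step 2: joining the points.} For each $i$, attach the whisker $\mu_i=[a_i,2a_i]$ to $K_{j_i}$. Choose $k_i\in\{1,2\}\setminus\{j_i\}$ and attach another whisker $\mu_i'$ to $K_{k_i}$. Attach also $[-2,-1]$ to both $K_1$ and $K_2$. We take all these whiskers to be different.

Put $p_\mu=p_i$ if $\mu=\mu_i$, and $p_\mu=x_1$ for the other whiskers. For $t\ne0$ let $\bar p(t)=\sum t_\mu p_\mu/\sum t_\mu$. Let $(h_s)_{0\le s\le1}$ be a deformation of the identity of $W$ to the constant $w$ that keeps $w$ fixed. Define a continuous family in $\Maps(W)$, with $B_0=H$, by
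$$B_t(z)=\begin{cases}
H\big((1-4|t|)z+4|t|\bar p(t)\big),&|t|\le1/4,\\
h_{4|t|-1}\big(H(\bar p(t))\big),&1/4\le|t|\le1/2,\\
w,&|t|\ge1/2.
\end{cases}$$
We will set $G_t=B_t+cT_t$, where $c>0$ is small and $T_t\colon\C^d\to\C^n$ are affine maps depending continuously on $t$. Let $\Delta_{jk}\colon\C^d\to\C^n$ delete the coordinates $j$ and $k$. We prescribe $T_0=0$, and $T_t=\Delta_{12}$ when $|t|=1$.

For each $i$ we now continue the path of Step 1 inside $K$, and prescribe $T_t$ along it. Write $j=j_i$ and $k=k_i$.
\begin{enumerate}[(1)]
\item Move $z_j$ along $\mu_i$ until $s=t_{\mu_i}$ equals $1/4$, with $T_t(z)=4s\,dH(p_i)(z-p_i)$.
\item Continue until $s=1/2$, while the other coordinates move linearly to $0$. If $\beta$ is the current point, let $T_t(z)=R_s(z-\pr\beta)$. Here $R_s$ goes from $dH(p_i)$ to $\Delta_{jk}$ through linear maps that take $\{z_j=0\}$ onto $\C^n$.
\item Move $z_k$ radially to the midpoint of $\mu_i'$, and then move $z_j$ radially back to $0$, with $T_t=\Delta_{jk}$.
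\item Move $z_k$ to the end of $\mu_i'$, while $T_t$ goes from $\Delta_{jk}$ to $\Delta_{12}$ through linear surjections that do not involve $z_k$.
\item Move the other one of $z_1,z_2$ radially from $0$ to $-2$. Here $|t|=1$.
\end{enumerate}
The paths of linear maps in (2) and (4) exist because complex surjections form a connected set. During (1)--(4), the parameter $t$ traces a simple arc that meets $\{|t|=1\}$ only at its end. The arcs for different $i$ meet only at $0$. So the prescriptions are consistent, and Tietze's theorem extends $T_t$ to the whole cube.

Let $C$ bound all the $T_t$ on $\overline\D{}^d$, and let $W_0\subset W$ be the compact union of the ranges of the $B_t$. Fix $c>0$ with
\begin{equation}\label{margin}
c\,(C+10)<\operatorname{dist}(W_0,\partial W).
\end{equation}

Let $\widehat G$ be as in Lemma~\ref{whiskers}. We have obtained a path $\beta$ in $K$ from $x_i$ to a point at which $y=0$ and one of $z_1,z_2$ equals $-2$. At each of its points, $\widehat G=w$, and the differential of $\widehat G$ with respect to the coordinates lying in $\D$ is onto.

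A partition of unity gives continuous right inverses $A(s)$ of these differentials whose ranges involve only coordinates staying in a compact subset of $\D$. Then, for small $\lambda\in\C^n$,
$$\beta(s)+A(s)\lambda\in K,\qquad\widehat G(\beta(s)+A(s)\lambda)=w+\lambda+O(|\lambda|^2),$$
uniformly in $s$. By (Z), if $P$ is close enough to $\widehat G$, there is a path in $K$, as near to $\beta$ as we wish, made of regular points of $P$ at which $P=w$.

\smallskip
\emph{Step 3: the map $G$ and the curves.} Fix such a $P$, and then $\delta$, $\Omega$ and $\phi$ as in Lemma~\ref{whiskers}. Let $U$ be the open disc with center $-2$ and radius $\delta$, and consider the connected open set
$$O=(U\times\Omega_2)\cup(\Omega_1\times U).$$
We may assume that $P(\overline\Omega)$ lies within $c(C+1)$ of $W_0$. We may also assume that, for $z\in\overline\Omega$ with $(z_1,z_2)\in\overline O$,
\begin{equation}\label{zone}
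|P(z)-w|\le2c,\qquad\text{and}\qquad|P(z)-w-cy|\le c/10\ \text{ if }|y|\le1.
\end{equation}
By (Z), the part of $P^{-1}(w)$ over $O$ with $|y|\le1/2$ is a holomorphic graph $y=v(z_1,z_2)$. All the paths of Step 2 end on this graph. So one connected component $\Sigma$ of the set of regular points of $P$ in $P^{-1}(w)\cap\Omega$ contains the graph and also points $x_i'$ close to $x_i$.

For $j=1,2$, let $\sigma_j\colon\mathbb H\to\Omega_j$ be conformal with $\sigma_j(\infty)=-2-\delta$, and put
$$\psi_j(\zeta)=\sigma_j\Big(\ii R\,\frac{1-\zeta}{1+\zeta}\Big).$$
For large $R$, we have $\psi_j(\zeta)\in U$ for all $\zeta\in\D$ outside an arbitrarily small neighborhood of $1$. Complete $\psi_1,\psi_2$ to a biholomorphism $\psi\colon\D^d\to\Omega$ such that $\psi(0)$ lies on the graph of $v$. Define
$$G(\zeta,z')=w+\zeta\,\big(P(\psi(\zeta,z'))-w\big).$$
If $\zeta$ is near $1$, then $G$ is near $P\circ\psi$. Otherwise $|G-w|\le2c$ by \eqref{zone}. So, for large $R$, the range of $G$ lies within $c(C+2)$ of $W_0$, and $G\in\Maps_w$.

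Let $\alpha\in\T$ with $\re\alpha<0$. The points $\zeta$ and $\alpha\zeta$ cannot both be near $1$, so $(\psi_1(\zeta),\psi_2(\alpha\zeta))\in O$ for all $\zeta\in\D$. Define $\gamma_\alpha(\zeta)=(\alpha\zeta,y_\alpha(\zeta))$ by requiring that $\psi(\zeta,\gamma_\alpha(\zeta))$ lie on the graph of $v$. Then $\gamma_\alpha(0)=0$ and $G(\zeta,\gamma_\alpha(\zeta))\equiv w$. Take a dense sequence of distinct $\alpha_i$ in this half circle, and put $\gamma_i=\gamma_{\alpha_i}$.

\smallskip
\emph{Step 4: proof of {\upshape(a)}.} Let $f\colon\Pi\to\overline\D$ be holomorphic and constant on each curve. By the Schwarz lemma,
$$|f(u,\gamma_i(e^{\ii u}))-f(u,0)|\le2e^{-\im u},$$
so all the constants coincide. By continuity, $f$ has that same value on the curves given by every $\gamma_\alpha$.

Together these curves contain a real hypersurface of the complex surface
$$\widetilde\Sigma=\{(u,z')\in\Pi:\psi(e^{\ii u},z')\in\Sigma\}.$$
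This surface is connected, because $\psi^{-1}(\Sigma)\setminus\{\zeta=0\}$ is connected and contains a loop that winds once around $\zeta=0$. Hence $f$ is constant on $\widetilde\Sigma$.

Define $L\colon\D^d\to\Pi$ by $L_1=\frac2R\,\sigma_1^{-1}\circ\phi_1$ and $L_j=\psi_j^{-1}\circ\phi_j$ for $j\ge2$. As $R\to\infty$ we have, locally uniformly,
$$e^{2\ii u/R}\to1,\qquad\psi_1(e^{2\ii u/R})=\sigma_1\big(R\tan(u/R)\big)\to\sigma_1(u).$$
So $G^\sharp\circ L\to P\circ\phi$, and $L^{-1}(\widetilde\Sigma)$ contains points tending to $\phi^{-1}(x_i')$. If the preceding approximations were close enough and $R$ is large, then \eqref{notbad} holds for $\Psi=G^\sharp$ and every such $f$. This proves (a).

\smallskip
\emph{Step 5: proof of {\upshape(b)}.} Fix $N$. Choose polynomials $q_1,\dots,q_N$ with $q_i(\alpha_k)=\delta_{ik}$ and $\sum|q_i|\le2$ on $\overline\D$. For example, multiply the Lagrange polynomials by high powers of $(1+\overline{\alpha_i}\lambda)/2$. Let $D$ bound their degrees.

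By Carath\'eodory's theorem \cite[Theorem I.2.1 and its proof]{Ga2}, there are maps $b_i$, whose coordinates are finite Blaschke products, such that $b_i-y_{\alpha_i}$ vanishes to order $D+N$ at $0$. Put
$$\Gamma_{N,i}(\zeta)=(\alpha_i\zeta,b_i(\zeta)),\qquad k_i(\zeta)=G(\zeta,\Gamma_{N,i}(\zeta))-w.$$
Then $k_i$ vanishes to order $D+N$ at $0$, and $|k_i|\le2c$ by \eqref{zone}. Set
$$G_N(z)=G(z)-\sum_{i=1}^Nq_i(z_2/z_1)\,k_i(z_1).$$
The sum is holomorphic and divisible by $z_1^N$, and it is bounded by $4c$ when $|z_1|=1$. So it is bounded by $4c|z_1|^N$. By \eqref{margin}, $G_N\in\Maps_w$, and the assertions in (b) follow.
\end{proof}

For $\Phi\in\Maps_w$ and $T>0$, define
$$m_T(\Phi)=\sup\{\re f(u,0)\ :\ \im u=T,\ f\text{ is bad for }\Phi^\sharp\}.$$
The second lemma places copies of $\Phi$ along the boundaries of the curves $\Gamma_{N,i}$. It uses the substitution $\zeta\mapsto\zeta^M$ familiar from Poletsky's construction of analytic discs \cite{Po}.

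\begin{lemma}\label{plant}
Fix $N$, and suppose that $m_T(\Phi)<m'$. There are $\Phi'\in\Maps_w$, arbitrarily close to $G_N$ on compact subsets of $\D^d$, and $\varrho<1$, arbitrarily close to $1$, such that every bad function $f$ for $\Phi'^\sharp$ satisfies
$$\re f\big(u,\Gamma_{N,i}(\varrho e^{\ii u})\big)\le m'\qquad(\im u\ge1/2,\ i\le N).$$
\end{lemma}

\begin{proof}
Write $\Gamma_i=\Gamma_{N,i}$. Since the set of bad pairs is closed, Montel's theorem gives $\delta>0$ and a compact-open neighborhood $\mathcal N$ of $\Phi^\sharp$ such that every function $f$ that is bad for a member of $\mathcal N$ satisfies
\begin{equation}\label{usc}
\re f(u,z')<m'\qquad(u\in[0,2\pi]+\ii T,\ |z'|<\delta).
\end{equation}

Let $\kappa>0$ be small. In particular, the ranges of $G_N$ and $\Phi$ should be at distance more than $5\kappa$ from $\partial W$. For $\theta\in\T$, take neighborhoods $O_{i,\theta}$ of $\Gamma_i(\theta)$ in $\overline\D{}^{d-1}$, of a fixed small radius, which are disjoint for different $i$ and on which $|G_N(\theta,\cdot)-w|<\kappa$. Put
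$$\chi_{i,\theta}(z')=\prod_l\Big(\frac{1+\overline{\Gamma_i(\theta)_l}\,z'_l}2\Big)^k.$$
Let $\tau_{i,\theta}$ be the automorphism of $\D^{d-1}$ with coordinates $(z'_l-a_l)/(1-\overline{a_l}z'_l)$, where $a=\Gamma_i(\varrho\theta)$. For $\lambda\in\overline\D$ define
$$F_\theta(\lambda,z')=\sum_{i=1}^N\Big(\Phi\big(\lambda\chi_{i,\theta}(z'),\tau_{i,\theta}(z')\big)-w\Big).$$

Since $\Phi(0,\cdot)=w$, we can fix $k$, independently of $\varrho$, so that the $i$-th term is smaller than $\kappa/N$ off $O_{i,\theta}$. Then each value of $G_N(\theta,z')+F_\theta(\lambda,z')$ is within $2\kappa$ of the range of $G_N$ or of the range of $\Phi$.

As $\varrho\to1$, we have $\tau_{i,\theta}^{-1}(z')\to\Gamma_i(\theta)$, uniformly in $\theta$ and locally uniformly in $z'$. So we can fix $\varrho$ near $1$ such that, for $z'$ in a prescribed compact set,
\begin{equation}\label{copy}
\big|G_N(\theta,\tau_{i,\theta}^{-1}z')+F_\theta(\lambda,\tau_{i,\theta}^{-1}z')-\Phi(\lambda,z')\big|<3\kappa.
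\end{equation}

By Fej\'er's theorem, $F_\theta(\lambda,z')$ is uniformly within $\kappa$ of a finite sum $Q(\theta,\lambda,z')=\sum_{|l|\le D}\theta^lQ_l(\lambda,z')$, where the $Q_l$ belong to the polydisc algebra and vanish at $\lambda=0$. For $M>D$ put
$$\Phi'(\zeta,z')=G_N(\zeta,z')+Q(\zeta,\zeta^M,z').$$
This map is holomorphic, and it equals $w$ at $\zeta=0$. There is $r_0<1$ such that, for $|\zeta|\ge r_0$, replacing $\zeta$ by $\zeta/|\zeta|$ changes $G_N(\zeta,z')+Q(\zeta,\lambda,z')$ by less than $\kappa$. For $|\zeta|\le r_0$, the term $Q(\zeta,\zeta^M,z')$ tends uniformly to $0$ as $M\to\infty$. So $\Phi'\in\Maps_w$ for large $M$, and $\Phi'\to G_N$ locally uniformly.

Let $u_0\in\frac{2\pi}M\mathbb Z$ and $\theta=e^{\ii u_0}$. If $\zeta=e^{\ii(u_0+u/M)}$, then $\zeta^M=e^{\ii u}$, and $\zeta$ is close to $\theta$ for bounded $u$. Thus \eqref{copy} shows that the maps
$$(u,z')\longmapsto\Phi'^\sharp\big(u_0+u/M,\ \tau_{i,\theta}^{-1}z'\big)$$
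belong to $\mathcal N$ for all $u_0$ and $i$, provided that $\kappa$ is small, the prescribed compact set is large, and $M$ is large. For large $M$ we also have $|\tau_{i,\theta}(\Gamma_i(\varrho\theta e^{\ii u/M}))|<\delta$ for $u\in[0,2\pi]+\ii T$.

Now \eqref{usc} gives the required inequality on the whole line $\im u=T/M$. The maximum principle for bounded harmonic functions extends it to the half-plane above that line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{collapse}]
We begin with the case of one value $w$. Suppose that $\Phi^\sharp$ has a bad function for every $\Phi\in\Maps_w$. Then
$$m=\inf\{m_T(\Phi):\Phi\in\Maps_w,\ T>0\}$$
belongs to $[-1,1]$. For each $N$, apply Lemma~\ref{plant} with $m'=m+N^{-2}$. We get maps $\Phi_N\to G$ and numbers $\varrho_N\to1$.

Take $T>1$ with $2e^{-T}<N^{-2}$. Since $m_T(\Phi_N)\ge m$, there are a bad function $f_N$ for $\Phi_N^\sharp$ and a point $u_1$ with $\im u_1=T$ and $\re f_N(u_1,0)>m-N^{-2}$. Consider the bounded harmonic function
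$$h_N(u)=\sum_{i=1}^N\Big(m+N^{-2}-\re f_N\big(u,\Gamma_{N,i}(\varrho_Ne^{\ii u})\big)\Big).$$
Each term is nonnegative for $\im u\ge1/2$, and the Schwarz lemma gives $h_N(u_1)<3/N$. So $h_N<3/N$ at some point of the line $\im u=1$. After translating $f_N$ by a multiple of $2\pi$, this point lies in $[0,2\pi]+\ii$.

A subsequence of $(f_N)$ converges to a function $f$ that is bad for $G^\sharp$. For each $i$, the harmonic function $m-\re f(u,\gamma_i(e^{\ii u}))$ is nonnegative for $\im u\ge1/2$ and vanishes at an interior point. Hence $f$ is constant on each curve, which contradicts Lemma~\ref{connect}(a).

Therefore some $\Phi^\sharp$ has no bad function. By compactness, finitely many maps $L$ suffice to satisfy \eqref{notbad} for all $f$. Identify $\Pi$ with $\D^d$ by a fixed biholomorphism, and take $H'(z)=\Phi^\sharp(\varrho z)$ with $\varrho$ close to $1$. This settles the case of one value.

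In general, we use induction on the number of values of $H$ on $E$. Write $E=E_0\cup E_1$, where $E_1$ consists of the points with one value $w$ and $E_0$ of the rest. The induction hypothesis for $E_0$, with a larger radius and a much smaller error, gives $H_1$ and $\mathcal L_1$. For $x\in E_1$ and $L\in\mathcal L_1$, the map $H_1\circ L$ takes the value $w$ at a regular point $x_L$ close to $x$.

Apply the case of one value to $H_1$ and all the points $Lx_L$, again with a large radius and a small error. This gives $H'$ and $\mathcal L_2$. Given $f$, first choose $L_2\in\mathcal L_2$ for $f$, and then $L_1\in\mathcal L_1$ for $f\circ L_2$. By the equicontinuity of $\B$, the set $\mathcal L=\{L_2\circ L_1:L_i\in\mathcal L_i\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
By Lemma~\ref{cover}, choose $H_1\in\Maps(W)$ taking each value in $\overline V$ at a regular point. We can take it so close to $H$ that $H_1(z)\in V$ for $|z|\le r$, that $\|H_1-H\|_r<\varepsilon/2$, and that $\|g\circ H_1-g\circ H\|_r<\varepsilon/2$ for all $g$ in the unit ball of $\H^\infty(V)$.

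Let $\B_0$ consist of those $f\in\B$ with $f(x)=f(x')$ for all pairs of regular points such that $H_1(x)=H_1(x')$. Local sections of $H_1$ show that each $f\in\B_0$ equals $g\circ H_1$ on the regular points over $V$, with $g\in\H^\infty(V)$ and $\|g\|\le1$. Regular points are dense, so the equality holds for $|z|\le r$.

Since $\B$ is compact, there are finitely many such pairs and a number $\varepsilon'\in(0,\varepsilon/2)$ with the following property. Every $f\in\B$ with $|f(x)-f(x')|<\varepsilon'$ on these pairs is within $\varepsilon/2$ of $\B_0$ for the norm $\|\cdot\|_r$. Apply Proposition~\ref{collapse} to $H_1$, the points of these pairs, and $\varepsilon'$.
\end{proof}

\section{Models for finite metric spaces}

Fix $j\in\N$ and a finite metric space $(S',d_S)$ with at least two points. Choose distinct numbers $\ell(s)\in\C$, $s\in S'$. Let $m$ be the number of pairs $e=\{s,s'\}$ in $S'$, and assign distinct numbers $\kappa_e\in\C$ to them. Put
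$$c_e=\tanh\frac{d_S(s,s')}2,\qquad b_e(\lambda)=\frac{\lambda^2-c_e^2}{1-c_e^2\lambda^2}.$$
Let $\ell_e$ be the affine function with $\ell_e(c_e)=\ell(s)$ and $\ell_e(-c_e)=\ell(s')$.

In $\C^4$, with coordinates $x_0,\dots,x_3$, consider the compact curves
$$C_{e,k}=\{(1,\eta,\kappa_e\eta,\ell_e(\lambda))\ :\ |\lambda|\le1,\ b_e(\lambda)=\eta^k\},\qquad C_k=\bigcup_eC_{e,k}.$$
Each $C_{e,k}$ is a smooth $k$-sheeted cover of the $\lambda$-disc, and $|\eta|=1$ on its boundary. The zeros of $\eta$ on it are simple. They are the points $a_s$ and $a_{s'}$, where
$$a_s=(1,0,0,\ell(s)).$$
Different curves $C_{e,k}$ meet only at such points.

Let $P(C_k)$ be the uniform closure of the polynomials on $C_k$.

\begin{lemma}\label{branches}
For each $e$, let $F_e$ be holomorphic on the curve $C_{e,k}$ up to and including its boundary. The function equal to $\eta^mF_e$ on each $C_{e,k}$ belongs to $P(C_k)$.
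\end{lemma}

\begin{proof}
Decomposing under the rotations of $\eta$ by $k$-th roots of unity, we can write $F_e=\sum_{l<k}\eta^lF_{e,l}(\lambda)$, with $F_{e,l}$ holomorphic near $\overline\D$. So $F_e$ is a uniform limit on $C_{e,k}$ of polynomials in $x_1$ and $x_3$. Multiply these by
$$x_1\prod_{e'\ne e}\frac{x_2-\kappa_{e'}x_1}{\kappa_e-\kappa_{e'}},$$
which equals $\eta^m$ on $C_{e,k}$ and vanishes on the other curves, and sum over $e$.
\end{proof}

To obtain contractible sets, we pass to the cones $Z_k=\{tx:0\le t\le1,\ x\in C_k\}$. Let $q=m+j$. The homogeneous polynomial map
$$\pi(x)=(x_0^q,\ x_1^q,\ x_1^{q-1}x_2,\ x_0^{q-1}x_3)$$
sends $C_{e,kq}$ to $C_{e,k}$ and $Z_{kq}$ to $Z_k$, and it fixes each $a_s$.

\begin{proposition}\label{model}
There are bounded star-shaped open neighborhoods $V_l'\Subset V_l$ of $Z_{q^l}$, $l\ge0$, with the following properties. For $l\ge1$ we have $\pi(\overline{V_l})\subset V_{l-1}'$, and if
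$$\mathcal G_l=\{g\circ\pi|_{V_l}\ :\ g\in\H^\infty(V_{l-1}'),\ \|g\|\le1\},$$
then:
\begin{enumerate}[\upshape (a)]
\item $|g(a_s)-g(a_{s'})|\le2\tanh(d_S(s,s')/2)$ for all $g\in\mathcal G_l$.
\item For every $1$-Lipschitz $\psi\colon S'\to\mathbb R$ there is $u\in\H^\infty(V_l)$ with $\|u\|\le1$ and $|u(a_s)-\tanh\psi(s)|\le1/j$ for all $s$.
\item There is a power $\tau$ of $x_0$ such that $|\tau|,|x_1|\le1+1/j$ on $V_l$, and such that for every $g\in\mathcal G_l$ there is $h\in\H^\infty(V_l)$ with
$$\|h\|\le5,\qquad\|\tau g^2-x_1^jh\|\le3\max_s|g(a_s)|+1/j.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We let $V_l$ and $V_l'$ be the neighborhoods of $Z_{q^l}$ of radii $\delta_l$ and $\delta_l/2$. Take $\delta_0=1$, and suppose that $\delta_{l-1}$ has been chosen. Put $k=q^{l-1}$, and let $g_0$ belong to the unit ball of $\H^\infty(V_{l-1}')$.

(a) The average of $g_0$ over the sheets of $C_{e,k}$ is a holomorphic function of $\lambda\in\D$ bounded by $1$. Its values at $\pm c_e$ are $g_0(a_s)$ and $g_0(a_{s'})$. By the Schwarz lemma they differ by at most $2c_e$.

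For (b) and (c) we use the fact that, for $F$ continuous on the cone,
\begin{equation}\label{peak}
\lim_{N\to\infty}\ \max_{Z_{kq}}|x_0^NF|=\max_{C_{kq}}|F|.
\end{equation}

(b) The pseudo-hyperbolic distance between $c_e$ and $-c_e$ is $\tanh d_S(s,s')$. So there is $u_e$, holomorphic near $\overline\D$ and bounded by $1$ on $\D$, whose values at these points are $\tanh\psi(s)$ and $\tanh\psi(s')$. Let $p$ be a polynomial with $p(\ell(s))=\tanh\psi(s)$ for all $s$. On $C_{e,kq}$, the difference $u_e(\lambda)-p(x_3)$ is divisible by $b_e(\lambda)=\eta^{kq}$. By Lemma~\ref{branches}, the $u_e$ define an element of the unit ball of $P(C_{kq})$.

Approximate this element by a polynomial of modulus less than $1$ on $C_{kq}$, and multiply by a high power of $x_0$. By \eqref{peak}, the result is bounded by $1$ on $V_l$ when $\delta_l$ is small. It suffices to treat a finite net of the vectors $(\tanh\psi(s))_s$, so one $\delta_l$ works for all $\psi$.

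(c) Put $\theta=\max_s|g_0(a_s)|$. On $C_{e,k}$ we can write
$$(g_0-g_0(a_s))(g_0-g_0(a_{s'}))=\eta F_e,$$
where $|F_e|\le4$ by the maximum principle. The left side differs from $g_0^2$ by at most $3\theta$. Compose with $\pi$, and put $g=g_0\circ\pi$. On $C_{kq}$ we obtain
$$|g^2-x_1^jh_0|\le3\theta,\qquad\text{where }h_0=\eta^m\,(F_e\circ\pi)\text{ on }C_{e,kq}.$$
Here $|h_0|\le4$, and $h_0\in P(C_{kq})$ by Lemma~\ref{branches}. Approximate $h_0$ by a polynomial $h_1$, and take $\tau=x_0^N$ and $h=\tau h_1$. By \eqref{peak}, the inequalities in (c) hold for all large $N$, on a small enough neighborhood of the cone, and with any prescribed error in place of $1/j$.

The functions $g_0\circ\pi$ form a totally bounded family on a fixed compact neighborhood of $Z_{kq}$. So again it suffices to treat a finite net, and we can choose $N$ and then $\delta_l$ independently of $g$.
\end{proof}

\section{Gleason parts for $\M(\H^\infty(B_{c_0}))$ and for polydiscs}

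We now put the pieces together, with $n=4$ and $d=6$.

\begin{proof}[Proof of the Main Theorem]
A strong boundary point forms a singleton part, so we assume that $S$ has at least two points. Take finite sets $S_1\subset S_2\subset\cdots$ with dense union and $\#S_1\ge2$, and fix $s_0\in S_1$.

\smallskip
\emph{Step 1: the trees.} Fix $j$ and apply Proposition~\ref{model} to $S'=S_j$. For $l=j,j-1,\dots,0$ we construct $H_l\in\Maps(V_l)$ and finite sets $Q_l(s)\subset\D^d$, $s\in S_j$, such that
\begin{equation}\label{marks}
|u(H_l(x))-u(a_s)|\le\frac{j-l}{j^2}\,\|u\|\qquad(x\in Q_l(s),\ u\in\H^\infty(V_l)).
\end{equation}
Lemma~\ref{cover} gives $H_j$ and points $x(s)$ with $H_j(x(s))=a_s$. Put $Q_j(s)=\{x(s)\}$.

Suppose that $H_l$ is given, with $l\ge1$. Choose $r_l\in[1/2,1)$ such that $|x|\le r_l$ on all the sets $Q_l(s)$, and choose $M_l$ with $r_l^{M_l}\le1/j$. Put $\varepsilon_l=4^{-djM_l}/j$. Apply Theorem~\ref{ramsey} to $\pi\circ H_l$, with $V=V_{l-1}'$, $W=V_{l-1}$, $r=r_l$ and some $\varepsilon\le\varepsilon_l$. We get $H_{l-1}$ and a finite set $\mathcal L_l$. Put
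$$Q_{l-1}(s)=\{Lx:L\in\mathcal L_l,\ x\in Q_l(s)\}.$$
If $\varepsilon$ is small enough, \eqref{marks} for $l-1$ follows from Theorem~\ref{ramsey}(a) and from \eqref{marks} applied to $u\circ\pi$.

Let $T_j$ be the tree of strings $(L_1,\dots,L_l)$ with $0\le l\le j$ and $L_i\in\mathcal L_i$. For such a node $\nu$, write $L_\nu=L_1\circ\dots\circ L_l$.

\smallskip
\emph{Step 2: the homomorphisms.} Split $\N$ into infinite sets $I_j$, and put $j(t)=j$ for $t\in I_j$. For each $t$, choose an automorphism $A_t$ that moves the sets $Q_0(s)$ built for $j(t)$ into $D_t$. For $f\in\B$, call a node $\nu\in T_{j(t)}$ of height $l\ge1$ $(f,t)$-good if
\begin{equation}\label{good}
\|f\circ A_t\circ L_\nu-g\circ H_l\|_{r_l}\le\varepsilon_l\quad\text{for some }g\in\mathcal G_l.
\end{equation}
By Theorem~\ref{ramsey}(b), every node other than a leaf has a good child. Let $\nu_f(t)$ be given by Lemma~\ref{trees}.

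Our indices are the pairs $\iota=(t,b)$, where $b$ is a leaf of $T_{j(t)}$. By Lemma~\ref{trees}, the sets
$$\{(t,b):b\text{ extends }\nu_f(t)\}\quad(f\in\B),\qquad\{(t,b):j(t)\ge k\}\quad(k\in\N)$$
have the finite intersection property. Let $\U$ be an ultrafilter that contains all of them. For $s\in S_{j(t)}$ put $z_\iota(s)=A_tL_b(x(s))\in D_t$, and define
$$\varphi_s(f)=\lim_\U f_\omega(z_\iota(s))\qquad\Big(f\in\H,\ s\in\bigcup_jS_j\Big).$$
Below, $\max_s$ means the maximum over $S_{j(t)}$.

Fix $f\in\B$. For each $t$, let $l$ be the height of $\nu_f(t)$, and let $g_t$ be as in \eqref{good}. Put
$$\Lambda_t=A_t\circ L_{\nu_f(t)},\qquad\Psi_t=H_l\circ\Lambda_t^{-1}\colon\D^d\to V_l.$$
For $\U$-almost every $\iota$, the point $\Lambda_t^{-1}z_\iota(s)$ belongs to $Q_l(s)$ for all $s$. By \eqref{marks} and \eqref{good}, we then have, for every $u\in\H^\infty(V_l)$,
\begin{equation}\label{values}
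|u\circ\Psi_t(z_\iota(s))-u(a_s)|\le\frac{\|u\|}{j(t)},\qquad|f(z_\iota(s))-g_t(a_s)|\le\frac2{j(t)}.
\end{equation}

\smallskip
\emph{Step 3: distances.} By \eqref{values} and Proposition~\ref{model}(a), for each $f\in\B$ and $\U$-almost every $\iota$,
\begin{equation}\label{equi}
|f(z_\iota(s))-f(z_\iota(s'))|\le2\tanh\frac{d_S(s,s')}2+\frac4{j(t)}\qquad(s,s'\in S_{j(t)}).
\end{equation}
Thus $\|\varphi_s-\varphi_{s'}\|\le2\tanh(d_S(s,s')/2)$. The spectrum is complete for the norm, so $s\mapsto\varphi_s$ extends to $S$ with the same bound. In particular, $\hat f(s)=\varphi_s(f)$ is a bounded Lipschitz function for every $f\in\H$.

Conversely, let $\psi\colon S\to\mathbb R$ be $1$-Lipschitz. Take the maps $\Psi_t$ associated with any one $f$, and the functions $u_t$ given by Proposition~\ref{model}(b). By \eqref{gluing} and \eqref{values}, the function $u=\sum_{t>k}e_t\,(u_t\circ\Psi_t)$ in $\H^\infty(\D^d)$ satisfies
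\begin{equation}\label{extend}
\|u\|\le1+2^{-k},\qquad\lim_\U\max_s|u(z_\iota(s))-\tanh\psi(s)|=0.
\end{equation}
So $\hat u=\tanh\psi$. The choice $\psi=d_S(\cdot,s')-d_S(s,s')/2$ shows that
$$\|\varphi_s-\varphi_{s'}\|=2\tanh(d_S(s,s')/2).$$
By \eqref{metrics}, this is (a). In particular, the $\varphi_s$ are distinct and lie in one part.

A small multiple of any real bounded Lipschitz function has the form $\tanh\psi$. By linearity, for every bounded Lipschitz $\chi\colon S\to\C$ there is $u_\chi\in\H^\infty(\D^d)$ with
\begin{equation}\label{uchi}
\lim_\U\max_s|u_\chi(z_\iota(s))-\chi(s)|=0.
\end{equation}
This proves (b).

\smallskip
\emph{Step 4: the part has no other points.} Let $\xi\in\GP(\varphi_{s_0})$. We use the results of Section 1 with $z_\iota=z_\iota(s_0)$. We claim that
\begin{equation}\label{key}
|\xi(f)|^2\le3\lim_\U\max_s|f(z_\iota(s))|\qquad(f\in\B).
\end{equation}
Keep the notation of Step 2. By \eqref{good} and the choice of $M_l$ and $\varepsilon_l$, Lemma~\ref{local} applies to $F_t=f-g_t\circ\Psi_t$. Hence $\xi(f)=\tilde\xi\big((g_t\circ\Psi_t)\big)$.

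Let $\tau_t$ and $h_t$ be given by Proposition~\ref{model}(c) for $g_t$. At $a_{s_0}$, the functions $\tau_t$ and $x_1$ take the values $1$ and $0$. So \eqref{values} and Lemma~\ref{lift}(c) give
$$\tilde\xi\big((\tau_t\circ\Psi_t)\big)=1,\qquad\tilde\xi\big((x_1^{j(t)}\circ\Psi_t)\big)=0.$$
Therefore, by Lemma~\ref{lift}(b),
$$|\xi(f)|^2=\Big|\tilde\xi\Big(\big((\tau_tg_t^2-x_1^{j(t)}h_t)\circ\Psi_t\big)_t\Big)\Big|\le3\lim_\U\max_s|g_t(a_s)|.$$
Together with \eqref{values}, this proves \eqref{key}.

For $R>0$ let $\chi=\tanh\big((R-d_S(\cdot,s_0))^+\big)$. By \eqref{extend} we can take $\|u_\chi\|\le1+1/R$, and $\varphi_{s_0}(u_\chi)=\tanh R$. By \eqref{harnack}, we can fix $R$ so that $\xi(u_\chi)\ne0$. The function $\chi$ vanishes outside the compact ball $E=\{s:d_S(s,s_0)\le R\}$.

Suppose that $\xi\ne\varphi_s$ for every $s\in E$. By Corollary~\ref{freeze}, $\xi$ differs from each of these $\varphi_s$ already on $\H^\infty(\D^d)$. By compactness, there are $f_1,\dots,f_k\in\H^\infty(\D^d)\cap\ker\xi$ and $\delta>0$ such that $\sum_i|\hat f_i|^2\ge\delta$ on $E$. The functions
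$$\chi_i=\frac{\chi\,\overline{\hat f_i}}{\max\{\delta,\ \sum_l|\hat f_l|^2\}}$$
are bounded and Lipschitz. They vanish outside $E$, and $\sum_i\chi_i\hat f_i=\chi$. Put
$$f=u_\chi-\sum_iu_{\chi_i}f_i.$$

By \eqref{equi} and the compactness of $E$, we have $f_i(z_\iota(s))-\hat f_i(s)\to0$ along $\U$, uniformly for $s\in E\cap S_{j(t)}$. Hence \eqref{uchi} gives $\lim_\U\max_s|f(z_\iota(s))|=0$, and \eqref{key} gives $\xi(f)=0$. But $\xi(f)=\xi(u_\chi)\ne0$. This contradiction shows that
$$\GP(\varphi_{s_0})=\{\varphi_s:s\in S\}.$$

Finally, the real bounded Lipschitz functions determine the topology of $S$. So (b) shows that $s\mapsto\varphi_s$ is a weak-star homeomorphism. It also shows that the points of the part are separated by functions of $\H$ that are real on the part. Such a function is constant along any analytic map from $\D$ into the part, so the map itself is constant.
\end{proof}

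\begin{example}
For every $r\in(0,1)$, the spectra of $\H^\infty(B_{c_0})$ and $\H^\infty(\D^6)$ have a part $\{\varphi,\psi\}$ with $\rho(\varphi,\psi)=r$. They also have parts isometric to $[0,1]$, to the Cantor set, and to $\mathbb Z$. There is even a part isometric to the hyperbolic disc that contains no analytic disc.
\end{example}

Every second countable locally compact Hausdorff space has a compatible proper metric. So we obtain a version of Garnett's theorem inside a single classical algebra.

\begin{corollary}
Every nonempty second countable locally compact Hausdorff space is homeomorphic to a Gleason part of $\M(\H^\infty(B_{c_0}))$, and to one of $\M(\H^\infty(\D^d))$ for each $d\ge6$.
\end{corollary}

Under the Bohr transform \cite{HLS}, the results for $B_{c_0}$ also hold for the algebra of Dirichlet series that are bounded on the right half-plane.

We can also say exactly where the new parts occur. For $z\in\overline B_{\ell_\infty}$, let $\M_z$ be the fiber of $\M(\H^\infty(B_{c_0}))$ over $z$, that is, the set of homomorphisms whose restriction to $\ell_1$ is $z$.

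\begin{corollary}
If $z\in\T^\N$, then every nonempty proper metric space is isometric to a part that is contained in $\M_z$ and has no analytic disc. If $z\notin\T^\N$, then every point of $\M_z$ lies on an analytic disc.
\end{corollary}

\begin{proof}
The second assertion is implicit in \cite[Section 3]{ADLM}. Suppose, say, that $|z_1|<1$ and $\varphi\in\M_z$. The homomorphisms $f\mapsto\varphi(f(\lambda,\cdot))$, $\lambda\in\D$, form an analytic disc. This disc passes through $\varphi$, because $f-f(z_1,\cdot)$ is divisible by $x_1-z_1$ in $\H^\infty(B_{c_0})$.

It follows that each part given by the Main Theorem meets a fiber over $\T^\N$. By \eqref{harnack}, it is contained in that fiber. Rotations of the coordinates carry this fiber isometrically onto any other fiber over $\T^\N$.
\end{proof}

\begin{remark}
The number six arises from the four coordinates of the models and the two dimensions of the level surface in Lemma~\ref{connect}. By Hoffman's theorem, the Main Theorem is false for $\D$. Our argument does not decide it for $\D^d$ with $2\le d\le5$, nor for Euclidean balls.
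\end{remark}

\begin{thebibliography}{99}

\bibitem{ADLM} R. M. Aron, V. Dimant, S. Lassalle and M. Maestre, \emph{Gleason parts for algebras of holomorphic functions on the ball of $c_0$}, arXiv:1902.01735.

\bibitem{AFGM} R. M. Aron, J. Falc\'o, D. Garc\'ia and M. Maestre, \emph{Analytic structure in fibers}, Studia Math. \textbf{240} (2018), 101--121.

\bibitem{Be} H. S. Bear, \emph{Lectures on Gleason parts}, Lecture Notes in Math. 121, Springer, 1970.

\bibitem{CDR} D. Carando, V. Dimant and J. T. Rodr\'iguez, \emph{New insights into Gleason parts for an algebra of holomorphic functions}, arXiv:2512.11640.

\bibitem{Co} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem{CGJ} B. J. Cole, T. W. Gamelin and W. B. Johnson, \emph{Analytic disks in fibers over the unit ball of a Banach space}, Michigan Math. J. \textbf{39} (1992), 551--569.

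\bibitem{DLM} V. Dimant, S. Lassalle and M. Maestre, \emph{Fibers and Gleason parts for the maximal ideal space of $\mathcal A_u(B_{\ell_p})$}, arXiv:2409.13889.

\bibitem{DS} V. Dimant and J. Singer, \emph{Homomorphisms between algebras of holomorphic functions on the infinite polydisk}, arXiv:1909.05105.

\bibitem{Gam} T. W. Gamelin, \emph{Uniform algebras and Jensen measures}, Cambridge University Press, 1978.

\bibitem{Ga1} J. Garnett, \emph{A topological characterization of Gleason parts}, Pacific J. Math. \textbf{20} (1967), 59--63.

\bibitem{Ga2} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{Ho} K. Hoffman, \emph{Bounded analytic functions and Gleason parts}, Ann. of Math. \textbf{86} (1967), 74--111.

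\bibitem{IP} A. J. Izzo and D. Papathanasiou, \emph{Topology of Gleason parts in maximal ideal spaces with no analytic discs}, Canad. J. Math. \textbf{73} (2021), 177--194.

\bibitem{Ku} K. Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. \textbf{172} (1972), 299--306.

\bibitem{Po} E. A. Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. \textbf{42} (1993), 85--144.

\bibitem{St} E. L. Stout, \emph{The theory of uniform algebras}, Bogden and Quigley, 1971.

\bibitem{Ta} J. Tanaka, \emph{On Hoffman's characterization theorem of parts}, arXiv:2608.00350.

\end{thebibliography}

\end{document}
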